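\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[scale={.8,.78}]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

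\title{Complete asymptotics, and uniqueness on the line,\\ for a fractional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-negative weak solutions of finite energy of
\[
\partial_t u=\nabla\cdot\left(u\nabla(-\Delta)^{\frac\alpha2-1}u^{m-1}\right),\qquad x\in\RN,\quad 0<\alpha<2,
\]
with bounded, compactly supported data. In every dimension, for $m\ge3/2$ and $N(m-1)+\alpha>1$, we prove that each such solution has a large-time expansion to all orders. The exponents are explicit, and the expansion holds pointwise and describes the free boundary as well. In particular, the solution is trapped between two Barenblatt solutions whose masses differ by $O(t^{-\sigma})$, with the optimal $\sigma$, and its free boundary approaches a sphere in the original variables. For $N=1$ and $m\ge2$ we also show that the flow is a contraction in mass coordinates. This gives uniqueness for data that are positive on an interval and vanish outside it.

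\medskip\noindent
\textbf{MSC Primary:} 35B40, 35A02.\\
\textbf{MSC Secondary:} 35R11, 35R35, 35K65, 76S05.
\end{abstract}

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{e:main}
\partial_t u=\nabla\cdot\left(u\nabla^{\alpha-1}G(u)\right),\quad t>0,\ x\in\RN,\qquad u(0,\cdot)=u_0,
\end{equation}
where $G(u)=u^{m-1}$ and $\nabla^{\alpha-1}=\nabla(-\Delta)^{\frac\alpha2-1}$. The datum $u_0\ge0$ is always bounded and compactly supported, with mass $M>0$. We assume throughout that
\begin{equation}\label{e:range}
0<\alpha<2,\qquad m\ge\frac32,\qquad \beta:=\frac1{N(m-1)+\alpha}<1 .
\end{equation}
The last condition is automatic if $N\ge2$ or $m\ge2$. We put $a=\alpha/2$ and $\gamma=a/(m-1)$.

\begin{definition}[Energy solutions]\label{d:sol}
A function $u\ge0$ is an energy solution if it satisfies \eqref{e:main} in the sense of distributions and if, for some $p\ge2$ with $\alpha/p>\alpha-1$ and for all $T>0$,
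\[
u\in L^\infty(0,T;L^1\cap L^\infty(\RN)),\qquad G(u)^{p/2}\in L^2(0,T;H^{\alpha/2}(\RN)).
\]
\end{definition}

The flux is then integrable, see Section~\ref{s:prelim}. The self-similar variables are
\begin{equation}\label{e:vars}
u(t,x)=\frac{k_0^{1/(m-1)}}{(1+t)^{N\beta}}\,w(\tau,y),\quad
\tau=\beta\log(1+t),\quad y=\frac{x}{(1+t)^{\beta}},\quad
k_0=\frac{N\beta\,\Gamma(\frac N2)}{2^\alpha\Gamma(1+a)\Gamma(\frac N2+a)}.
\end{equation}
Biler, Imbert and Karch \cite{BIK} found that $w=(R^2-|y|^2)_+^\gamma$ gives a solution for every $R>0$. We write $U_M$ for this Barenblatt solution when its mass is $M$, and $R_M$ for the corresponding radius.

The expansion involves the numbers
\begin{equation}\label{e:eig}
\lambda_{j,l}=\frac{(a)_j}{j!}\,\frac{(\frac N2+a)_{j+l-1}}{(\frac N2+1)_{j+l-1}}
\left(2j+l+\frac{j(2j+2l+N-2)}{\gamma}\right).
\end{equation}
Here $(x)_k=\Gamma(x+k)/\Gamma(x)$, the integers $j,l\ge0$ are not both zero, and $l\le1$ if $N=1$. Let $\Lambda$ be the set of all non-empty finite sums of these numbers, repetitions allowed. It is a locally finite subset of $[1,\infty)$.

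\begin{theorem}[Expansion to all orders]\label{t:exp}
Let $u$ be an energy solution of \eqref{e:main}. There are polynomials $P_\lambda(\tau,y)$, $\lambda\in\Lambda$, with the following property. For $L>0$ put
\[
\rho^L(\tau,y)=R_M^2-|y|^2+\sum_{\lambda\in\Lambda,\ \lambda\le L}e^{-\lambda\tau}P_\lambda(\tau,y).
\]
Then, for all sufficiently large $\tau$, the function $w(\tau)$ vanishes outside $B_{2R_M}$ and
\[
\left(\rho^L-e^{-L\tau}\right)_+^\gamma\le w\le\left(\rho^L+e^{-L\tau}\right)_+^\gamma\qquad\text{a.e.\ in }B_{2R_M}.
\]
\end{theorem}

\begin{theorem}[Optimal two-sided bounds]\label{t:rate}
Let $\sigma=1$ if $N=1$, and $\sigma=\min\big\{1,\frac{2(N+\alpha)}{N+2}\beta\big\}$ if $N\ge2$. For every energy solution there are $x_\infty\in\RN$ and $C>0$ such that, for large $t$ and a.e.\ $x$,
\[
U_{M-Ct^{-\sigma}}(t,x-x_\infty)\le u(t,x)\le U_{M+Ct^{-\sigma}}(t,x-x_\infty).
\]
For no choice of $N,m,\alpha$ can $Ct^{-\sigma}$ be replaced by $o(t^{-\sigma})$ for all solutions.
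\end{theorem}

When $N=1$, let $X(t,\xi)=\inf\{x:\int_{-\infty}^xu(t)\ge\xi\}$, $0<\xi<M$, be the position of the particle with mass label $\xi$. We denote the positive variation of a function on $(0,M)$ by $\operatorname{Var}^+$.

\begin{theorem}[Contraction and uniqueness]\label{t:uniq}
Let $N=1$ and $m\ge2$. Let $u_1,u_2$ be energy solutions of the same mass. Assume that each datum is positive a.e.\ on some bounded interval and vanishes outside it. Then
\[
\operatorname{Var}^+\big(X_1(t)-X_2(t)\big)\le\operatorname{Var}^+\big(X_1(0)-X_2(0)\big)\qquad\text{for all }t>0 .
\]
For such a datum, problem \eqref{e:main} has exactly one energy solution.
\end{theorem}

\begin{remark}\label{r:exist}
Under \eqref{e:range} and the condition $m>3-2/\alpha$, in particular for all $m\ge2$, global non-negative bounded weak solutions are constructed in \cite[Theorem~2.6]{BIK} by vanishing viscosity. The dissipation of the Lebesgue norms of the approximations and Fatou's lemma give $u^r\in L^2(0,T;H^{\alpha/2})$ for all $r>m/2$. These solutions thus satisfy Definition~\ref{d:sol} with $p$ slightly larger than $\max\{2,2/(m-1)\}$. Our theorems apply to every energy solution, however it was obtained.
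\end{remark}

\begin{remark}
By Theorem~\ref{t:rate}, the set $\{u(t)>0\}$ lies between the balls with centre $x_\infty$ and radii $R_Mt^\beta\pm Ct^{\beta-\sigma}$. Since $\sigma>\beta$, the width of this shell tends to zero without any rescaling.
\end{remark}

\begin{remark}
We do not treat $1<m<3/2$, where the key inequality \eqref{e:key} fails. Nor do we prove uniqueness for data with interior vacuum, or for $N\ge2$.
\end{remark}

\paragraph{Review of the literature.}
For the classical porous medium equation ($\alpha=2$), the large-time theory rests on the comparison principle and on entropies \cite{Vaz}. Higher-order asymptotics are due to Angenent \cite{Ang} in one dimension and to Seis \cite{Seis1,Seis2} in several; they use the regularity of the free boundary. At $\alpha=2$, formula \eqref{e:eig} reduces to the spectrum found in \cite{Seis1}.

The case $m=2$ of \eqref{e:main} was introduced by Caffarelli and V\'azquez \cite{CV1}, who proved existence and finite speed of propagation. H\"older continuity was obtained in \cite{CSV,CV3}. This equation is a gradient flow, and convergence to $U_M$, without a rate, follows from the dissipation of its energy \cite{CV2}; see \cite{CGPS} for a recent anisotropic version. Rates were obtained for $N=1$ in \cite{CHSV}. Uniqueness for $m=2$ is known for regular data and short times \cite{ZXC}, and for $N=1$ through the comparison principle satisfied by the primitive of $u$ \cite{BKM}. The latter argument extends to nonlinear mobilities \cite{STV}, but it needs a pressure that is linear in $u$.

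For $m\neq2$, existence, decay and the solutions $U_M$ come from \cite{BIK}, and finite speed of propagation from \cite{Imb}. Imbert, Tarhini and Vigneron \cite{ITV}, whose paper is our starting point, proved H\"older continuity for $m\ge2$. We know of no published result for $m\ne2$ on rates of convergence, on the limiting shape of the free boundary, or on uniqueness of weak solutions.

Several of our tools have ancestors. Special upper barriers were used in \cite{CV1,Imb} to bound the support. The commutator estimate follows \cite{CET}, and the doubling of variables follows \cite{Kru,Ali}. That fractional operators map suitably weighted polynomials on balls and ellipsoids to polynomials is known from \cite{Get,DKK,AJS}. Lemma~\ref{l:edge} uses a ground state inequality in the spirit of \cite{FS}, and Lemma~\ref{l:DG} is a quantitative relative of the De Giorgi lemmas in \cite{CSV,ITV}. Mass coordinates are classical for $\alpha=2$ \cite{GMS}. No regularity theorem is used below.

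\paragraph{Organization of the paper and general ideas.}
\begin{itemize}
\item Sections~\ref{s:prelim} and \ref{s:energy} justify the chain rule for energy solutions and derive an inequality of Kato type.
\item In Section~\ref{s:barrier} we show that a function $\rho_+^\gamma$ with $\rho$ concave can serve as an upper barrier. The barrier may be lowered at a speed determined by the mass that is missing beneath it.
\item In Section~\ref{s:poly} a contour integral gives the velocity generated by $\rho_+^\gamma$ when $\rho$ is a polynomial, and leads to \eqref{e:eig}.
\item Section~\ref{s:track} is the core of the proof. We feed the missing mass back into an ordinary differential equation for a polynomial barrier. The missing mass then decays at any prescribed exponential rate, up to the truncation error. This replaces regularity of the free boundary.
\item Section~\ref{s:DG} turns a very small missing mass into a pointwise lower bound, and Section~\ref{s:proof} concludes the proofs of Theorems~\ref{t:exp} and \ref{t:rate}.
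\item Section~\ref{s:uniq} proves Theorem~\ref{t:uniq}. The idea is that for $m\ge2$ the specific volume $1/u$, as a function of the mass label, obeys a comparison principle.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\paragraph{Notations.}
We write $\delta_zf(y)=f(y+z)-f(y)$. Singular integrals are principal values, at the origin and at infinity. With $c_0=N\sin(\pi a)/(\pi a|\Sp|)$, let
\[
\cD f=c_0\int\frac{z\,\delta_zf}{|z|^{N+\alpha}}\dd z,\qquad
\cL f=-\nabla\cdot\cD f=-\alpha c_0\int\frac{\delta_zf}{|z|^{N+\alpha}}\dd z,\qquad
\cB(f,g)=\frac{\alpha c_0}2\iint\frac{\delta_zf\,\delta_zg}{|z|^{N+\alpha}}\dd z\dd y .
\]
Replacing $\alpha c_0|z|^{-N-\alpha}$ by $k_\nu(z)=\alpha c_0\max\{|z|,\nu\}^{-N-\alpha}$ defines $\cL_\nu$ and $\cB_\nu$. An inequality $E'\le g$ means that $E(\tau_2)-E(\tau_1)\le\int_{\tau_1}^{\tau_2}g$ for all $\tau_1<\tau_2$. We shall often use
\begin{equation}\label{e:G}
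G(s)-G(s')\ge\tfrac12s^{m-2}(s-s')\qquad(0\le s'<s).
\end{equation}

\paragraph{The rescaled equation.}
One has $\cD=(k_0/\beta)\nabla^{\alpha-1}$, so that \eqref{e:main} becomes
\begin{equation}\label{e:w}
\partial_\tau w=\nabla\cdot(wV),\qquad V=y+\cD q,\qquad q=G(w).
\end{equation}
Getoor's formula \cite{Get}, which is also contained in Lemma~\ref{l:contour}, reads $\cD(R^2-|y|^2)_+^a=-y$ in $B_R$. Equation \eqref{e:w} is invariant under
\begin{equation}\label{e:scale}
w\mapsto R^{2\gamma}w(\tau,y/R).
\end{equation}
We may therefore assume $R_M=1$, and we do so until the end of Section~\ref{s:proof}.

\paragraph{The velocity.}
Let $p_0=\max\{1,1/(m-1)\}$. Since $\beta<1$, H\"older's inequality gives
\begin{equation}\label{e:far}
\int_{|z|>r}\frac{|f(y+z)|}{|z|^{N+\alpha-1}}\dd z\le C_r\|f\|_{p_0}.
\end{equation}
This applies to $f=q$. Next, $|\delta_zq|^p\le|\delta_zq^{p/2}|^2$, and the conjugate exponent satisfies $p'>\alpha$. Hence, on $(0,T)\times\RN$,
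\begin{equation}\label{e:near}
\int_{|z|<1}\frac{|\delta_zq|}{|z|^{N+\alpha-1}}\dd z\in L^p,\qquad
\|\delta_h\cD q\|_{L^p}\le C|h|^{1-\alpha/p'}.
\end{equation}
The first assertion is H\"older's inequality. For the second, note that $\|\delta_zq\|_{L^p}\le C|z|^{\alpha/p}$ and cut the kernel of $\cD$ smoothly at $|z|\sim|h|$. The inner part has norm $O(|h|^{1-\alpha/p'})$, and the gradient of the outer part has norm $O(|h|^{-\alpha/p'})$.

In particular $w\,\cD q\in L^1((0,T)\times\RN)$. We always take the representative of $w$ that is weakly-$*$ continuous in time. Testing with large cut-offs shows that its mass, which we still call $M$, is the same at every time.

\section{Energy estimates}\label{s:energy}

In this section time runs over a compact subinterval of $[0,\infty)$.

\subsection{The chain rule}

\begin{lemma}\label{l:chain}
Let $S\in C^2(\R)$ vanish on $(-\infty,\delta]$ for some $\delta>0$. Let $\phi,\psi\ge0$ be bounded and continuous, with $(1+|y|)(|\nabla\phi|+|\nabla\psi|)$ bounded and with time derivatives in $L^1+L^\infty$. Write $S,S'$ for the values at $w-\phi$, and put $\Pi=wS'-S$ and $D_\tau=\partial_\tau-V\cdot\nabla$. Then
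\begin{equation}\label{e:chain}
\frac{d}{d\tau}\int\psi S=\int\big(S\,D_\tau\psi-\psi S'D_\tau\phi+N\psi\Pi\big)-\cB(\psi\Pi,q).
\end{equation}
All integrals converge absolutely in space and time.
\end{lemma}

\begin{proof}
Let $g=q^{p/2}$. If $w(y)\ge\delta/2$, then
\begin{equation}\label{e:incr}
|\delta_zw(y)|+|\delta_zq(y)|\le C|\delta_zg(y)|\qquad\text{for all }z.
\end{equation}
The function $\Pi$ vanishes outside $\{w\ge\delta\}$, a set of bounded measure. This gives the absolute convergence of $\cB(\psi\Pi,q)$. The other terms are controlled by \eqref{e:far} and \eqref{e:near}.

Convolve \eqref{e:w} with an even mollifier $\varrho_\eps$ supported in $B_\eps$:
\[
\partial_\tau w_\eps=\nabla\cdot(w_\eps V_\eps+R_\eps),\qquad
R_\eps(y)=\int\varrho_\eps(z)\big(w(y+z)-w_\eps(y)\big)\,\delta_zV(y)\dd z .
\]
The classical chain rule gives \eqref{e:chain} for $(w_\eps,V_\eps)$, with the last term replaced by
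\begin{equation}\label{e:two}
-\int\psi\Pi_\eps\,\cL q_\eps-\int\nabla\big(\psi S'(w_\eps-\phi)\big)\cdot R_\eps .
\end{equation}
All the other terms converge, because $w_\eps(\tau)\to w(\tau)$ boundedly and in $L^1$ for every $\tau$. Put
\[
o_\eps^2=\eps^{-N}\int_{B_\eps}|\delta_zg|^2\dd z,\qquad
\mathcal E^2=\int\frac{|\delta_zg|^2}{|z|^{N+\alpha}}\dd z,\qquad
T_\eps=\{\max(w,w_\eps)\ge\delta\}.
\]
Then $\mathcal E\in L^2$, $o_\eps\le\eps^a\mathcal E$, $\|o_\eps\|_{L^2}^2=o(\eps^\alpha)$ and $|T_\eps|\le C$. On $T_\eps$ we have
\[
|w_\eps-w|+\eps|\nabla w_\eps|+\Big(\eps^{-N}\int_{B_\eps}|w(y+z)-w_\eps(y)|^2\dd z\Big)^{1/2}\le Co_\eps,
\qquad|\cL q_\eps|\le C\eps^{-a}\mathcal E .
\]
If $w(y)\ge\delta/2$, this follows from \eqref{e:incr}, the bound $|\cL\varrho_\eps(z)|\le C(|z|+\eps)^{-N-\alpha}$ and the Cauchy--Schwarz inequality. Otherwise $w_\eps(y)\ge\delta$, so $o_\eps(y)\ge c>0$ and the trivial bounds suffice.

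Replacing $\Pi_\eps$ by $\Pi$ in \eqref{e:two} therefore costs at most $C\eps^{-a}\|o_\eps\|_{L^2}\|\mathcal E\|_{L^2}\to0$ after integration in time. Moreover
\[
\int\psi\Pi\,\cL q_\eps=-\frac12\iint\cL\varrho_\eps(z)\,\delta_z(\psi\Pi)\,\delta_zq\dd z\dd y\longrightarrow\cB(\psi\Pi,q)
\]
by dominated convergence. Finally, by \eqref{e:near}, $|R_\eps|\le o_\eps(C\eps+v_\eps)$ on $T_\eps$, where $\|v_\eps\|_{L^p}\le C\eps^{1-\alpha/p'}$. Since $o_\eps$ is bounded, the second term of \eqref{e:two} contributes at most
\[
o(1)+\frac C\eps\iint o_\eps^2v_\eps\le o(1)+\frac C\eps\|o_\eps\|_{L^2}^{2/p'}\eps^{1-\alpha/p'}=o(1).\qedhere
\]
\end{proof}

Take $\phi=0$ and $\psi=1$. Choosing $S$ with $|S(s)-s^2|\le C\delta s$ shows that $\|w(\tau)\|_2$ is continuous. With weak continuity and conservation of mass, this gives $w\in C([0,\infty);L^1)$. If instead $S''$ increases to $m'(m'-1)s^{m'-2}$, where $m'>1$, monotone convergence gives
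\begin{equation}\label{e:Lp}
\frac d{d\tau}\int w^{m'}=-(m'-1)\Big(\cB(w^{m'},q)-N\int w^{m'}\Big).
\end{equation}

\subsection{An inequality of Kato type}

We call $\phi(\tau,y)$ \emph{admissible} if $0<\phi\le Ce^{-|y|/C}$ and if $\partial_\tau\log\phi$, $\nabla\log\phi$ and $D^2\log\phi$ are bounded. The kernel
\[
\cK_\phi(y,z)=c_0\,\frac{\alpha\phi(y)+\nabla\phi(y)\cdot z}{|z|^{N+\alpha}}
\]
represents the operator $f\mapsto\nabla\cdot(\phi\,\cD f)=\int\cK_\phi\,\delta_zf\dd z$. It is non-negative for $|z|\le r_0:=\alpha/\|\nabla\log\phi\|_\infty$. Since $\cK_\phi(y,x-y)=c_0\nabla_y\cdot\big(\phi(y)(x-y)|x-y|^{-N-\alpha}\big)$, the divergence theorem gives
\begin{equation}\label{e:flux}
\int_{|z|>r}\cK_\phi(x-z,z)\dd z=c_0r^{-\alpha}\int_{\Sp}\phi(x+r\omega)\dd\omega\ge0 .
\end{equation}
Put $A=\{w>\phi\}$, $f=q-G(\phi)$, $\tilde q=\min\{q,G(\phi)\}$ and
\[
I_\phi(y)=\int\cK_\phi(y,z)\big(\tilde q(y+z)-G(\phi(y))\big)\dd z
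=\nabla\cdot\big(\phi\,\cD G(\phi)\big)-\int\cK_\phi(y,z)f_-(y+z)\dd z\in[-\infty,\infty).
\]

\begin{lemma}\label{l:kato}
If $\phi$ is admissible, then $E=\int(w-\phi)_+$ satisfies
\[
E'\le\int_A\big(\nabla\cdot(y\phi)+I_\phi-\partial_\tau\phi\big)\dd y-\int_{A^c}\int\cK_\phi(y,z)f_+(y+z)\dd z\dd y .
\]
\end{lemma}

\begin{proof}
For $k>0$ let $A_k,f_k,\tilde q_k$ be associated with $\phi_k=\phi+k$. Apply Lemma~\ref{l:chain} with $\psi=1$ and with $S''$ a probability density supported in $[\delta,2\delta]$. Then $S'=\int S''(k)\un_{A_k}\dd k$ and $\Pi=\int S''(k)\phi_k\un_{A_k}\dd k$. So the right-hand side of \eqref{e:chain} is the limit, as $\nu\to0$, of the average in $k$ of
\[
\int_{A_k}\Big(\nabla\cdot(y\phi_k)-\partial_\tau\phi+\int_{|z|>\nu}\cK_{\phi_k}\,\delta_zq\dd z\Big)\dd y .
\]
Write $q=\tilde q_k+g$, where $g=(f_k)_+$ is integrable and vanishes off $A_k$. The part $\tilde q_k$ gives the truncation of $I_{\phi_k}$. By \eqref{e:flux},
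\[
\int_{\RN}\int_{|z|>\nu}\cK_{\phi_k}\,\delta_zg\dd z\dd y
=c_0\nu^{-\alpha}\int g(x)\int_{\Sp}\big(\phi(x+\nu\omega)-\phi(x)\big)\dd\omega\dd x=O_\delta(\nu^{2-\alpha}).
\]
As $\cK_{\phi_k}\ge\cK_\phi$, the part $g$ gives at most $O_\delta(\nu^{2-\alpha})-\int_{A_k^c}\int_{|z|>\nu}\cK_\phi\,g(y+z)\dd z\dd y$.

Now let $\nu\to0$ and then $\delta\to0$; the sets $A_k$ increase to $A$ as $k\downarrow0$. In the region $|z|<r_0$ we write $\tilde q_k=G(\phi_k)-(f_k)_-$. There the terms containing $(f_k)_\pm$ are non-positive, and Fatou's lemma applies to them. All remaining terms are bounded, after integration in $z$, by $C(w+(1+|y|)\phi)$. Indeed, $G(\phi_k)$ is bounded in $W^{2,\infty}$ uniformly in $k\le1$, we have $\phi_k\le w$ on $A_k$, and \eqref{e:far} applies to $\tilde q_k\le q$ and $g\le q$. These terms converge by dominated convergence.
\end{proof}

\begin{corollary}\label{c:barrier}
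Let $\phi$ be admissible, with $\nabla\cdot(y\phi)+I_\phi-\partial_\tau\phi\le-\eps\phi$ a.e.\ for some $\eps>0$. If $w\le\phi$ at time $\tau_1$, then $w\le\phi$ at later times.
\end{corollary}

\begin{proof}
Discarding $|z|<r_0$ and using \eqref{e:flux}, then \eqref{e:far}, we find
\[
-\int_{A^c}\int\cK_\phi f_+(y+z)\le\int_A\int_{|z|>r_0}\cK_\phi f_+(y+z)\le C\|f_+\|_{p_0}\int_A\phi\le CE^{1/p_0}\int_A\phi .
\]
Thus $E'\le(CE^{1/p_0}-\eps)\int_A\phi$. In particular $E\le C(\tau-\tau_1)$, so the bracket is negative on an interval of fixed length. There $E=0$, and we iterate.
\end{proof}

\section{Lowering a concave barrier}\label{s:barrier}

A \emph{moving cap} on $[\tau_1,\tau_2]$ is a function $\rho(\tau,y)$ with the following properties. Both $\rho$ and $\nabla\rho$ are Lipschitz in $(\tau,y)$; $\rho=-|y|$ outside a fixed ball; $\nabla\rho\neq0$ on $\{\rho=0\}$; and at each time $\Omega=\{\rho>0\}$ is convex and $\rho$ is concave on $\Omega$. A function given only near $\overline\Omega$ is extended by a cut-off, keeping it negative.

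Put $b=\alpha/\gamma=2(m-1)$. The assumption $m\ge3/2$ says that $b\ge1$, so by concavity
\begin{equation}\label{e:key}
b\rho(y)+\nabla\rho(y)\cdot(x-y)\ge\rho(x)\ge0\qquad\text{for }x,y\in\overline\Omega .
\end{equation}
With $Q=\rho_+^a$, define on $\overline\Omega$
\[
\cF[\rho]=\nabla\rho\cdot(y+\cD Q)+\frac\rho\gamma(N-\cL Q),\qquad
\cG_\nu[\rho](y)=c_0\int_\Omega\frac{\rho(x)\,(Q-q)_+(x)}{(|x-y|+\nu)^{N+\alpha}}\dd x .
\]
The last term of $\cF$ is omitted on $\partial\Omega$. Formally, $\rho_+^\gamma$ solves \eqref{e:w} when $\partial_\tau\rho=\cF[\rho]$.

\begin{proposition}\label{p:cap}
Let $\rho$ be a moving cap and let $\nu,\eps>0$. Assume that for a.e.\ $\tau$
\[
\partial_\tau\rho\ge\cF[\rho]-\cG_\nu[\rho]+\eps\qquad\text{on }\overline\Omega .
\]
If $w\le\rho_+^\gamma$ at time $\tau_1$, then $w\le\rho_+^\gamma$ on $[\tau_1,\tau_2]$.
\end{proposition}

\begin{proof}
\textbf{Step 1: an admissible approximation.} Let $\chi_\eta(s)=s$ for $s\ge\eta$ and $\chi_\eta(s)=\eta e^{s/\eta-1}$ for $s\le\eta$. With parameters $\Theta,\eta_0$ to be chosen, put
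\[
\eta=\eta_0e^{\Theta(\tau-\tau_2)},\qquad\phi=\chi_\eta(\rho)^\gamma,\qquad Q^\eta=G(\phi)=\chi_\eta(\rho)^a,\qquad\ell=\max\{\rho,\eta\}.
\]
Then $\phi$ is admissible and $Q\le Q^\eta\le\ell^a$. As $\eta_0\to0$, we have $\phi\to\rho_+^\gamma$ and $\|Q^\eta-Q\|_1\to0$, uniformly in $\tau$. Direct differentiation gives $\nabla\cdot(y\phi)+I_\phi-\partial_\tau\phi=\gamma\phi\,Y/\ell$, where
\begin{gather*}
Y=y\cdot\nabla\rho+\frac{N\ell}\gamma+J-\partial_\tau\rho-\Theta(\eta-\rho)_+,\\
J(y)=c_0\int\frac{b\ell(y)+\nabla\rho(y)\cdot z}{|z|^{N+\alpha}}\big(\tilde q(y+z)-Q^\eta(y)\big)\dd z .
\end{gather*}
By Corollary~\ref{c:barrier}, it suffices to prove that $Y\le-\eps/2$ for all small $\eta_0$. Note that
\begin{equation}\label{e:split}
\tilde q=Q-(Q-q)_++h\qquad\text{with}\qquad0\le h\le Q^\eta-Q .
\end{equation}

\textbf{Step 2: small scales.} We claim that if $\ell=\ell(y)\le r\le1$, then
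\begin{equation}\label{e:local}
J(y)\le C\big(r^{1-a}+\ell r^{-\alpha}\big)+c_0\int_{|z|>r}\frac{\nabla\rho(y)\cdot z}{|z|^{N+\alpha}}\,\tilde q(y+z)\dd z,
\end{equation}
with $C$ independent of $r$, $\Theta$ and $\eta_0$. Let $B=1+\|\nabla\rho\|_\infty$. For $|z|<\ell/(2B)$ the kernel is non-negative, so we may replace $\tilde q$ by $Q^\eta$. In that ball $|\nabla Q^\eta|\le C\ell^{a-1}$ and $|D^2Q^\eta|\le C\ell^{a-2}$, and the contribution is at most $C\ell^{1-a}$. For $\ell/(2B)<|z|<r$ the kernel is $O(|z|^{1-N-\alpha})$ and both values of the function are $O(|z|^a)$. This contributes at most $Cr^{1-a}$. The region $|z|>r$ gives the remaining terms.

\textbf{Step 3: three regions.} Let $2\eta_0\le d\le r$.

Suppose that $|\rho(y)|<d$. If $d$ is small, there is $y^*\in\partial\Omega$ with $|y-y^*|\le Cd$. In \eqref{e:local} we drop $h$ and move $y$ to $y^*$, at a cost $C_r(d+\|h\|_1)$. The integrand becomes $\nabla\rho(y^*)\cdot z\,\min\{q,Q\}(y^*+z)\,|z|^{-N-\alpha}$. It is non-negative by \eqref{e:key}, so we may integrate over all $z$. Using \eqref{e:key} once more, we get
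\[
Y(y)\le\big(\cF[\rho]-\cG_\nu[\rho]-\partial_\tau\rho\big)(y^*)+Cr^{1-a}+C_r(d+\|h\|_1).
\]
We fix $r$, and then $d$, so that $Cr^{1-a}+C_rd\le\eps/4$.

Suppose that $\rho(y)\le-d$. By \eqref{e:local} and \eqref{e:far}, $Y\le C_r-\Theta d$. We fix $\Theta$ so that this is at most $-\eps$.

Suppose that $\rho(y)\ge d$. Then $\ell=\rho$ and $Q^\eta=Q$ near $y$, and $h$ vanishes in $B_{d/(2B)}(y)$. By \eqref{e:split} and \eqref{e:key},
\[
Y\le\cF[\rho]-\cG_\nu[\rho]-\partial_\tau\rho+C_d\|h\|_1 .
\]
In all three regions $Y\le-\eps/2$ once $\eta_0$ is small.
\end{proof}

\begin{corollary}\label{c:entry}
The support of $w(\tau)$ stays in a fixed ball. For every $h_1>1$ there is a time at which $w\le(h_1-|y|^2)_+^\gamma$.
\end{corollary}

\begin{proof}
We use $\rho=h(\tau)-|y|^2$, for which $\cF[\rho]=0$. Choose $h_2>h_1$ with $w(0)\le(h_2-|y|^2)_+^\gamma$. The choice $h=h_2+\eps\tau$, with $\eps\to0$, gives the first assertion.

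For $h\in[h_1,h_2]$, conservation of mass gives $\int(\rho_+^\gamma-w)_+\ge M(h_1^{\gamma+N/2}-1)>0$. At least half of this lower bound comes from $\{\rho\ge d\}$, for some fixed $d>0$. By \eqref{e:G}, there is $\eps>0$ such that $\cG_1[\rho]\ge2\eps$ on $\overline\Omega$, for all such $h$ and all $\tau$. We may therefore take $h=h_2-\eps\tau$ until it reaches $h_1$.
\end{proof}

\section{Polynomial barriers}\label{s:poly}

Let $\cP_n$ be the space of real polynomials on $\RN$ of degree at most $n$, and let $\|\cdot\|$ be the supremum norm on $\overline B_2$. We call $P\in\cP_n$ \emph{small} if $\|P\|$ is below a threshold that may depend on $n$. For such $P$, the function $\rho_P=1-|y|^2+P$ is $C^2$-close to $\rho_0$ on $B_2$. We put $\Omega_P=\{\rho_P>0\}\cap B_2$, and $W_P=\rho_P^\gamma$, $Q_P=\rho_P^a$ on $\Omega_P$, extended by zero. A Lipschitz curve of small polynomials defines a moving cap. Comparing $W_P$ and $W_{\bar P}$ on $B_{1/2}$, and using the equivalence of norms on $\cP_n$, we see that
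\begin{equation}\label{e:inverse}
\|P-\bar P\|\le C_n\|W_P-W_{\bar P}\|_1 .
\end{equation}
Below, $\langle\cdot\rangle$ denotes the average over $\omega\in\Sp$.

\begin{lemma}\label{l:contour}
For small $P$ and $y\in\overline\Omega_P$, with the principal branch of the power,
\begin{equation}\label{e:contour}
\cD Q_P(y)=-\frac N\alpha\left\langle\frac{\omega}{2\pi i}\oint_{|\zeta|=10}\left(\frac{-\rho_P(y+\zeta\omega)}{\zeta^2}\right)^a\dd\zeta\right\rangle .
\end{equation}
\end{lemma}

\begin{proof}
For $P=0$ the fraction is $1+2y\cdot\omega/\zeta+(|y|^2-1)/\zeta^2$. Hence for small $P$ and $|y|\le2$ it stays within distance $1/2$ of $1$. Since $Q_P\in C^a$ and $a>\alpha-1$, both sides of \eqref{e:contour} are continuous, and we may assume $y\in\Omega_P$. In polar coordinates,
\begin{equation}\label{e:polar}
\cD Q_P(y)=\frac{c_0|\Sp|}2\left\langle\omega\int_\R Q_P(y+\zeta\omega)\frac{\operatorname{sgn}\zeta}{|\zeta|^\alpha}\dd\zeta\right\rangle .
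\end{equation}
By Rouch\'e's theorem, $f(\zeta)=\rho_P(y+\zeta\omega)$ has exactly two zeros in $|\zeta|\le10$, namely the real ones $\zeta_-<0<\zeta_+$. Write $-f=(\zeta-\zeta_-)(\zeta-\zeta_+)g$. The integrand of \eqref{e:contour} extends holomorphically to the disc minus $[\zeta_-,\zeta_+]$ as
\[
\Psi=(1-\zeta_-/\zeta)^a(1-\zeta_+/\zeta)^ag^a .
\]
Near the open cut, $\Psi=f^a\,(\mp i\zeta)^{-\alpha}$ for $\pm\operatorname{Im}\zeta>0$. The second factor is an even function of $\zeta$, so $\oint_{|\zeta|=\nu}\Psi=O(\nu^{2-\alpha})$. Collapsing the contour onto the cut gives
\[
\oint_{|\zeta|=10}\Psi\dd\zeta=-2i\sin(\pi a)\int_{\zeta_-}^{\zeta_+}f^a\,\frac{\operatorname{sgn}\zeta}{|\zeta|^\alpha}\dd\zeta .
\]
It remains to insert this in \eqref{e:polar}.
\end{proof}

The right-hand side of \eqref{e:contour} is analytic in $(P,y)$ for small $P$ and $|y|\le2$. We use it to extend $\cF[\rho_P]$ to $\overline B_2$, and we write
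\[
\cF[\rho_P]=-\cA P+\cN(P),
\]
with $\cA$ linear, and $\cN$ analytic with values in $C(\overline B_2)$ and vanishing to second order at $0$. Each Taylor coefficient in $P$ of the contour integral is a residue at infinity, hence a polynomial in $y$. Therefore the Taylor polynomial $\cN_i$ of order $i$ of $\cN$ maps $\cP_n$ into some $\cP_{n'}$. Also, $|\cL Q_P|\le N+1$ on $\Omega_P$ for small $P$.

\begin{lemma}\label{l:spec}
The operator $\cA$ preserves $\cP_n$ and annihilates constants. If $P=|y|^{2j}Y_l$ is not constant, with $Y_l$ harmonic and homogeneous of degree $l$, then $\cA P-\lambda_{j,l}P$ has lower degree than $P$.
\end{lemma}

\begin{proof}
Differentiating \eqref{e:contour} at $P=0$ gives $\cA P=2y\cdot\cT P-\gamma^{-1}(1-|y|^2)\nabla\cdot\cT P$, where
\[
\cT P(y)=\frac N2\left\langle\omega\,[\zeta]\Big\{\Big(1+\frac{2y\cdot\omega}\zeta+\frac{|y|^2-1}{\zeta^2}\Big)^{a-1}P(y+\zeta\omega)\Big\}\right\rangle
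\]
and $[\zeta]$ is the coefficient of $\zeta$ in the expansion at infinity. Thus $\cT1=0$ and $\deg\cT P\le\deg P-1$. For homogeneous $P$, the part $\cT_0P$ of degree $\deg P-1$ is obtained by replacing $|y|^2-1$ with $|y|^2$. We claim that
\[
\cT_0P=\tfrac12t_{j,l}\nabla P,\qquad t_{j,l}=\frac{(a)_j}{j!}\,\frac{(\frac N2+a)_{j+l-1}}{(\frac N2+1)_{j+l-1}} .
\]
Both sides are polynomials in the parameter $a$, so it suffices to treat positive integers $a$. Then $F=|x|^{2a-2}P$ is a polynomial, and $\cT_0P$ is the coefficient of $\zeta^{2a-1}$ in $\frac N2\langle\omega F(y+\zeta\omega)\rangle$. By the divergence theorem and Pizzetti's formula for averages over balls,
\[
\frac N2\langle\omega F(y+\zeta\omega)\rangle=\frac12\sum_{k\ge0}\frac{\zeta^{2k+1}\,\nabla\Delta^kF(y)}{4^k\,k!\,(\frac N2+1)_k}.
\]
Since $\Delta^{a-1}F=4^{a-1}(j+1)_{a-1}(j+l+\frac N2)_{a-1}P$, the claim follows. The leading part of $\cA P$ is therefore $t_{j,l}\big(y\cdot\nabla P+|y|^2\Delta P/(2\gamma)\big)=\lambda_{j,l}P$.
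\end{proof}

The polynomials $|y|^{2j}Y_l$ span $\cP_n$, so the lemma gives the whole spectrum. The first eigenvalues are
\[
\lambda_{0,1}=1,\qquad\lambda_{1,0}=\frac1\beta,\qquad\lambda_{0,2}=\frac{2(N+\alpha)}{N+2}\quad(N\ge2).
\]
The smallest one of degree two is $\mu:=\sigma/\beta>1$. By Lemma~\ref{l:order}, those of higher degree exceed $\mu$. Since $\cA$ commutes with the orthogonal group, it is diagonalizable on $\cP_2$. Hence the eigenvalues $0$, $1$ and $\mu$ are semisimple. Their eigenvectors are, respectively, the constants, the linear forms, and certain even quadratic polynomials.

\section{Lowering the barrier, improved}\label{s:track}

Put $m'=m-\frac14>1$, $\theta=m'/(m-1)>1$ and $\Phi(s)=C_0s-s^{m'}$, with $C_0$ so large that $1\le\Phi'\le C_0$ on $[0,2]$. When $P$ is small and $w\le W_P$, we measure the missing mass by $\Xi=\int\big(\Phi(W_P)-\Phi(w)\big)$. Since $w$ and $W_0$ have the same mass,
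\begin{equation}\label{e:Xi}
\|W_P-w\|_1\le\Xi\le C_0\|W_P-w\|_1\le C\|P\| .
\end{equation}
The term $\cG_\nu$ hardly sees mass that is missing near $\partial\Omega_P$. The next lemma shows that the dissipation in \eqref{e:Lp} does.

\begin{lemma}\label{l:edge}
There are $c_1,C_1>0$, independent of $n$, such that for small $P\in\cP_n$ and $0\le w\le W_P$,
\[
(m'-1)\big(\cB(Q_P^\theta,Q_P)-\cB(q^\theta,q)\big)\le\int_{\Omega_P}\big(C_1-c_1\rho_P^{-\gamma/4}\big)(W_P-w).
\]
\end{lemma}

\begin{proof}
Drop the index $P$, and let $s=(q/Q)^{\theta+1}$ on $\Omega$ and $s=0$ elsewhere. Young's inequality gives
\[
q(x)^\theta q(y)\le Q(x)^\theta Q(y)\,\frac{\theta s(x)+s(y)}{\theta+1},
\quad\text{hence}\quad
\cB_\nu(q^\theta,q)\ge\int_\Omega s\,\frac{\theta Q^\theta\cL_\nu Q+Q\,\cL_\nu Q^\theta}{\theta+1},
\]
with equality for $q=Q$. Both $Q$ and $Q^\theta$ belong to $C^a$, and their Hessians are $O(\rho^{a-2})$. So $|\cL_\nu Q|+|\cL_\nu Q^\theta|\le C\rho^{-a}$, and we may let $\nu\to0$:
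\[
\cB(Q^\theta,Q)-\cB(q^\theta,q)\le\int_\Omega(1-s)\,\frac{\theta Q^\theta\cL Q+Q\,\cL Q^\theta}{\theta+1}.
\]
By convexity, $Q(y)^\theta-Q(x)^\theta\le\theta Q(y)^{\theta-1}(Q(y)-Q(x))$, and the two sides differ by $(\theta-1)Q(y)^\theta$ when $x\notin\Omega$. The complement of $\Omega$ contains a half-space at distance at most $C\rho(y)$ from $y$. Hence $\cL Q^\theta\le\theta Q^{\theta-1}\cL Q-cQ^\theta\rho^{-\alpha}$, and
\[
\theta Q^\theta\cL Q+Q\,\cL Q^\theta\le W^{m'}(C-c\rho^{-a}).
\]
Finally, $1-w/W\le1-s\le2m(1-w/W)$ and $W^{m'-1}\rho^{-a}=\rho^{-\gamma/4}$.
\end{proof}

\begin{proposition}\label{p:track}
Let $L>0$ and $n_0\in\mathbb N$. There are $n\ge n_0$, constants $\delta,C>0$, and a continuous map $\Sigma(\tau,P)\in\cP_n$, defined and Lipschitz in $P\in\cP_n$ for $\|P\|\le2\delta$, with the following property. Let $Z:[\tau_1,\infty)\to\cP_n$ be continuous, and let $P$ solve
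\begin{equation}\label{e:ode}
\dot P=-\cA P+Z-\Sigma(\tau,P)+\|\cN(P)-Z\|,\qquad w(\tau_1)\le W_{P(\tau_1)} .
\end{equation}
Then, as long as $\|P\|\le\delta$,
\[
w\le W_P,\qquad\|\Sigma(\tau,P)\|\le C\,\Xi,\qquad\Xi'\le-L\,\Xi+C\|\cN(P)-Z\| .
\]
\end{proposition}

\begin{proof}
\textbf{Choice of constants.} First fix $d\in(0,1/2)$ with $c_1(2d)^{-\gamma/4}\ge C_1+C_0L$, and let $D=\{\rho_0>d\}$. If $\|P\|\le d/2$, then $\rho_P\ge d/2$ on $D$ and $\rho_P\le2d$ on $\Omega_P\setminus D$. By \eqref{e:G}, there is $c_d>0$ such that
\[
c_0\,\rho_P(Q_P-q)_+\ge2c_d(W_P-w)_+\qquad\text{on }D .
\]
Next fix $\nu>0$ so small that, for all $x\in D$ and $\|P\|\le d/2$,
\begin{equation}\label{e:nu}
c_d\int_{\Omega_P}\frac{\gamma\rho_P(y)^{\gamma-1}}{(|x-y|+\nu)^{N+\alpha}}\dd y\ge C_1+C_0L .
\end{equation}
This is possible because the ball $B_\nu(x)$ contributes a multiple of $\nu^{-\alpha}$. By the Weierstrass theorem there is a polynomial $k$ with $c_d\le k(z)(|z|+\nu)^{N+\alpha}\le2c_d$ for $|z|\le4$. Let $n=\max\{n_0,\deg k\}$, and take $\delta\le d/4$ so that elements of $\cP_n$ of norm at most $2\delta$ are small. Define
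\[
\Sigma(\tau,P)(y)=\int_Dk(x-y)\big(W_P(x)-w(\tau,x)\big)_+\dd x .
\]

\textbf{The upper bound.} By construction $0\le\Sigma\le\cG_\nu[\rho_P]$ on $\overline\Omega_P$. Equation \eqref{e:ode} reads
\[
\dot P=\cF[\rho_P]-\Sigma+h,\qquad0\le h\le2\|\cN(P)-Z\| .
\]
If $\eps>0$ is added to the right-hand side of \eqref{e:ode}, Proposition~\ref{p:cap} applies to the solution. Letting $\eps\to0$, continuous dependence gives $w\le W_P$. The bound on $\|\Sigma\|$ follows from \eqref{e:Xi}.

\textbf{The missing mass.} In $\Omega_P$ we have $\gamma\rho_P^{\gamma-1}\cF[\rho_P]=\nabla\cdot\big(W_P(y+\cD Q_P)\big)$, and the field $y+\cD Q_P$ is smooth up to the boundary. Integrating by parts and using $\Phi'\ge1$, we get
\[
\frac d{d\tau}\int\Phi(W_P)\le(m'-1)\Big(\cB(Q_P^\theta,Q_P)-N\int W_P^{m'}\Big)-\int_{\Omega_P}\gamma\rho_P^{\gamma-1}\Sigma+C\|\cN(P)-Z\| .
\]
Now add \eqref{e:Lp}, and use $w\le W_P$, Lemma~\ref{l:edge} and \eqref{e:nu}. With $g=W_P-w$,
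\[
\Xi'\le\int_{\Omega_P}\big(C_1-c_1\rho_P^{-\gamma/4}\big)g-(C_1+C_0L)\int_Dg+C\|\cN(P)-Z\| .
\]
By the choice of $d$, the first two terms add up to at most $-C_0L\int g\le-L\,\Xi$.
\end{proof}

\section{A lemma of De Giorgi}\label{s:DG}

By the proof of Corollary~\ref{c:entry}, $w$ is bounded on $[0,\infty)\times\RN$. What matters in the next lemma is that the smallness condition is polynomial in $\eps$.

\begin{lemma}[Raising the infimum]\label{l:DG}
There are $K,\eps_*>0$ such that the following holds for $\eps\le\eps_*$, $k\le2$, $|y_0|\le2$ and $\tau_0\ge1$. If
\[
|\{w(\tau)\le k\}\cap B_\eps(y_0)|\le\eps^K\qquad\text{for all }\tau\in[\tau_0-\eps,\tau_0],
\]
then $w(\tau_0)\ge k-2\eps$ a.e.\ in $B_{\eps/2}(y_0)$.
\end{lemma}

\begin{proof}
We may assume $k>2\eps$. Fix $K>N(2m+4)/\alpha$; in particular $K>2N$. Put
\[
\eps_i=2^{-i}\eps,\qquad k_i=k-2\eps+2\eps_i,\qquad r_i=\frac{\eps+\eps_i}2,\qquad B^i=B_{r_i}(y_0),\qquad v_i=\eps_i^K .
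\]
It suffices to prove by induction that $|\{w\le k_i\}\cap B^i|\le v_i$ at all times in $[\tau_0-\eps_i,\tau_0]$.

Assume this for some $i$. Let $\vartheta$ be smooth and non-decreasing, with $\vartheta(s)=0$ for $s\le0$ and $\vartheta(s)=s$ for $s\ge1$. We apply Lemma~\ref{l:kato} to
\[
\phi(y)=k_i\exp\Big(-\vartheta\big((|y-y_0|-r_{i+1})/\eps_i^2\big)\Big),
\]
for which $|\nabla\log\phi|\le C\eps_i^{-2}$ and $|D^2\log\phi|\le C\eps_i^{-4}$. Let $B'$ be the concentric ball of radius $(r_i+r_{i+1})/2$. For small $\eps_*$,
\[
\int_{\RN\setminus B'}(1+|y|)\phi\le Ce^{-1/(8\eps_i)}\le v_i^2,\qquad\text{and so}\qquad\int_{A^c}(1+|y|)\phi\le Cv_i .
\]
The quantity $E_-=\int(\phi-w)_+$ differs from $E$ by a constant. Choose $r=c\eps_i^2$ so that $\cK_\phi(y,z)\ge c\phi(y+z)|z|^{-N-\alpha}$ for $|z|<r$. A divergence has zero integral, and \eqref{e:flux} allows us to move the far part of $f_-$ from $A$ to $A^c$. Lemma~\ref{l:kato} therefore gives
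\[
E_-'\le-\int_{A^c}\nabla\cdot\big(\phi\,(y+\cD G(\phi))\big)+\int_{A^c}\int_{|z|>r}|\cK_\phi|\,|f(y+z)|-\int_A\int_{|z|<r}\cK_\phi\,f_-(y+z).
\]
The first two terms are at most $C\eps_i^{-4}\int_{A^c}(1+|y|)\phi\le C\eps_i^{-4}v_i$.

For $x\in B'$, the ball of centre $x$ and volume $2v_i$ lies in $B^i\cap B_r(x)$, and at least half of it belongs to $A$. So the last double integral is at least $cv_i^{-\alpha/N}\int_{B'}\phi f_-$. By \eqref{e:G} and H\"older's inequality,
\[
2\int_{B'}\phi f_-\ge\int_{B'}(\phi-w)_+^m\ge v_i^{1-m}(E_--v_i^2)_+^m .
\]
Consequently $Y=E_-/v_i$ satisfies $0\le Y\le3$ and
\[
Y'\le C\eps_i^{-4}-c\,\eps_i^{-K\alpha/N}(Y-v_i)_+^m .
\]
By the choice of $K$, the right-hand side is below $-\eps_i^{-2}$ whenever $Y\ge2\eps_i^2$, provided that $\eps_*$ is small. Hence $Y\le2\eps_i^2$ on $[\tau_0-\eps_{i+1},\tau_0]$. Since $\phi=k_{i+1}+\eps_i$ on $B^{i+1}$, on this time interval we have
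\[
|\{w\le k_{i+1}\}\cap B^{i+1}|\le E_-/\eps_i\le2\eps_iv_i\le v_{i+1}
\]
as soon as $\eps_*\le2^{-K-1}$.
\end{proof}

\section{Proof of the asymptotic theorems}\label{s:proof}

Write $P=c+P^\sharp$, where $c$ is constant and $P^\sharp$ lies in the sum of the generalized eigenspaces of $\cA$ for non-zero eigenvalues. On that subspace, $\|e^{-\tau\cA}\|\le C_ne^{-\tau}$. We have $W_{c-\|P^\sharp\|}\le W_P\le W_{c+\|P^\sharp\|}$ and $\int W_c=M(1+c)^{\gamma+N/2}$. Hence
\begin{equation}\label{e:const}
\|P\|\le C\Big(\|P^\sharp\|+\Big|\int W_P-M\Big|\Big)\qquad\text{for small }P .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
\textbf{Step 1: a first rate.} Apply Proposition~\ref{p:track} with $L=2$ and $Z=0$. Given a small $\eps>0$, Corollary~\ref{c:entry} provides a time $\tau_1$ at which we may start from the constant $P(\tau_1)=\eps$. As long as $\|P\|\le\delta$,
\[
\|\dot P+\cA P\|\le C(\Xi+\|P\|^2),\qquad\Xi'\le-2\,\Xi+C\|P\|^2 .
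\]
Suppose that $\|P\|\le\eps^{2/3}e^{-\frac23(\tau-\tau_1)}$ on $[\tau_1,T]$. Then $\Xi+\|P\|^2\le C\eps e^{-\frac43(\tau-\tau_1)}$ there. Duhamel's formula for $P^\sharp$ and \eqref{e:const} give $\|P\|\le C\eps e^{-(\tau-\tau_1)}$. For small $\eps$ this improves the supposition, which therefore holds for all $T$. Thus
\begin{equation}\label{e:first}
w\le W_P,\qquad\|P\|\le Ce^{-\tau},\qquad\|w-W_0\|_1=2\int(w-W_0)_+\le Ce^{-\tau}.
\end{equation}

\textbf{Step 2: induction on the order.} Fix $\kappa_0\in(0,1)$ such that $\kappa_0+\mathbb N$ does not meet $\Lambda$. We claim that for each $\kappa\in\kappa_0+\mathbb N$ there is a Lipschitz curve $P$ in some $\cP_n$, defined for large $\tau$, with $\|P\|\le Ce^{-\tau}$ and
\begin{equation}\label{e:H}
w\le W_P,\qquad\|W_P-w\|_1\le Ce^{-\kappa\tau},\qquad
P=\sum_{\lambda\in\Lambda,\ \lambda<\kappa}e^{-\lambda\tau}P_\lambda(\tau,\cdot)+O(e^{-\kappa\tau}).
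\end{equation}
For $\kappa=\kappa_0$ this is Step~1. Let $\bar P$ be such a curve for some $\kappa$. Take an integer $i\ge\kappa$ and put $Z=\cN_i(\bar P)$. Then $Z$ takes values in some $\cP_{n_0}$, which we may assume contains $\bar P$, and $\|\cN(\bar P)-Z\|\le Ce^{-(\kappa+1)\tau}$.

Apply Proposition~\ref{p:track} with $L=\kappa+3$, starting from $P(\tau_1)=\bar P(\tau_1)$ at a large time $\tau_1$. As long as $\|P\|\le\delta$, inequalities \eqref{e:inverse} and \eqref{e:first} give
\[
\|P\|\le C(\Xi+e^{-\tau}),\qquad\|P-\bar P\|\le C(\Xi+e^{-\kappa\tau}),
\]
with constants independent of $\tau_1$. Since $\cN$ vanishes to second order,
\[
\|\cN(P)-Z\|\le C(\Xi+e^{-\tau})(\Xi+e^{-\kappa\tau}).
\]
By \eqref{e:Xi}, $\Xi\le C\delta$. After decreasing $\delta$ and increasing $\tau_1$, we obtain $\Xi'\le-(\kappa+2)\Xi+Ce^{-(\kappa+1)\tau}$. Hence
\[
\Xi\le Ce^{-\kappa\tau_1}e^{-(\kappa+1)(\tau-\tau_1)} .
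\]
If $\tau_1$ is large, $\|P\|$ therefore never reaches $\delta$. We obtain $\|P\|\le Ce^{-\tau}$ and the first two assertions of \eqref{e:H} for $\kappa+1$.

Let $\bar P_*$ be the finite sum in the expansion of $\bar P$; it is $O(e^{-\tau})$. Equation \eqref{e:ode} now reads
\begin{equation}\label{e:lin}
\dot P+\cA P=\cN_i(\bar P_*)+O(e^{-(\kappa+1)\tau}).
\end{equation}
The first term on the right is a finite sum of polynomials in $(\tau,y)$ multiplied by $e^{-\lambda\tau}$, $\lambda\in\Lambda$. It has a particular solution of the same form. For the remainder we use variation of constants, integrating from $+\infty$ for the eigenvalues below $\kappa+1$ and from $\tau_1$ for those above. No constant term appears, because $P\to0$. This gives the last assertion of \eqref{e:H} for $\kappa+1$. The terms with $\lambda<\kappa$ are unchanged, since $P-\bar P=O(e^{-\kappa\tau})$.

\textbf{Step 3: the lower bound.} Let $P$ satisfy \eqref{e:H}, let $\tau_0$ be large, and define $\eps$ by $\eps^{K+2}=e^{-\kappa\tau_0}$. For $|y_0|\le2$, let $k+\eps$ be the infimum of $W_P$ over $[\tau_0-\eps,\tau_0]\times B_\eps(y_0)$. By Chebyshev's inequality, the hypothesis of Lemma~\ref{l:DG} holds. Since $W_P$ is H\"older continuous in $(\tau,y)$ with exponent $\min\{1,\gamma\}$, we conclude that
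\[
0\le W_P-w\le Ce^{-c_2\kappa\tau},\qquad c_2=\frac{\min\{1,\gamma\}}{K+2}.
\]
The number $c_2$ does not depend on $\kappa$. Given $L$, choose $\kappa>2L/c_2$. Then $|\rho_P-\rho^L|\le\frac12e^{-L\tau}$ on $B_2$ for large $\tau$, which gives the upper bound of the theorem. Since $\gamma<2$, we have $W_P-(\rho^L-e^{-L\tau})^\gamma\ge ce^{-2L\tau}$ wherever $\rho^L>e^{-L\tau}$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Let $e^{-\lambda\tau}P_\lambda$ be the first non-zero term of the expansion, if there is one. Take $\kappa>\lambda$ in \eqref{e:lin}. Its right-hand side decays at an exponential rate larger than $\lambda$, so this term solves $\dot P+\cA P=0$. In particular $\lambda$ is an eigenvalue of $\cA$. If $\lambda\in\{1,\mu\}$, then $P_\lambda$ is an eigenvector and does not depend on $\tau$.

Hence $P_1=2x_\infty\cdot y$ for some $x_\infty\in\RN$, possibly zero. The translate $u(t,\cdot+x_\infty)$ is an energy solution, whose rescaled form is $w(\tau,y+e^{-\tau}x_\infty)$. Its $L^1$ distance to $W_0$ is $o(e^{-\tau})$. By \eqref{e:inverse}, its own expansion has $P_1=0$. That expansion therefore starts at some $\lambda\ge\mu$ and is $O(e^{-\mu\tau})$. Theorem~\ref{t:exp} with $L=\mu$ gives
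\[
W_{-Ce^{-\mu\tau}}\le w(\tau,\cdot+e^{-\tau}x_\infty)\le W_{Ce^{-\mu\tau}} .
\]
This is the stated estimate, since $e^{-\mu\tau}=(1+t)^{-\sigma}$.

For optimality, let $\rho_P=h-y\cdot By$ with $B$ symmetric. Sending the contour in \eqref{e:contour} to infinity gives
\[
\cD Q_P=-N\big\langle\omega\,(\omega\cdot B\omega)^{a-1}\,\omega\cdot By\big\rangle\qquad\text{on }\Omega_P,
\]
which is linear in $y$. So $\dot P=\cF[\rho_P]$ is an ordinary differential equation for small even $P\in\cP_2$, and its solutions give energy solutions $W_P$ (with $p=2$). Let $Y$ be an eigenvector for $\mu$, and start from $P(0)=\eps Y+c$, with $c$ chosen so that the mass is $M$. On the even polynomials $P^\sharp\in\cP_2$ we have $\|e^{-\tau\cA}\|\le Ce^{-\mu\tau}$. For small $\eps$, Duhamel's formula and \eqref{e:const} give $P^\sharp=e^{-\mu\tau}(\eps Y+O(\eps^2))$. By \eqref{e:inverse}, $\|u(t)-U_M(t)\|_1$ is comparable to $t^{-\sigma}$. Any other centre gives an error of order $t^{-\beta}$, which is larger.
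\end{proof}

\section{Proof of the uniqueness theorem}\label{s:uniq}

Here $N=1$ and $m\ge2$. We begin with a static inequality.

\begin{lemma}\label{l:static}
Let $q_1,q_2\ge0$ be bounded with compact support, and let $x_1,x_2:\R\to\R$ be Lipschitz, non-decreasing and onto. Put $f_i=q_i(x_i)\,x_i'$. Let $A\subset\R$ be measurable and assume that, almost everywhere,
\[
x_1'\ge x_2',\quad f_1\le f_2\quad\text{on }A,\qquad\qquad x_1'\le x_2',\quad f_1\ge f_2\quad\text{on }A^c .
\]
Then $\int_A(\cL_\nu q_1)(x_1)\,x_1'\le\int_A(\cL_\nu q_2)(x_2)\,x_2'$.
\end{lemma}

\begin{proof}
Let $\pi_i(s)=\int_{A^c}k_\nu(x_i(s)-x_i(s'))\,x_i'(s')\dd s'$, so that $0\le\pi_i\le\|k_\nu\|_1$. Changing variables in $\cL_\nu$ gives
\[
\int_A(\cL_\nu q_i)(x_i)\,x_i'=\int_Af_i\,\pi_i-\int_{A^c}f_i\,\big(\|k_\nu\|_1-\pi_i\big).
\]
It suffices to show that $\pi_1\le\pi_2$. The kernel $k_\nu$ is a positive superposition of indicators of intervals $(-r,r)$, and the regions $s'>s$ and $s'<s$ are treated alike. Choose $s_i$ with $x_i(s_i)=x_i(s)+r$. We must prove that
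\[
\int_{(s,s_1)\cap A^c}x_1'\le\int_{(s,s_2)\cap A^c}x_2' .
\]
This is clear if $s_1\le s_2$. If $s_1>s_2$, then $\int_{(s,s_1)\cap A}x_1'\ge\int_{(s,s_2)\cap A}x_2'$, and we subtract both sides from $r$.
\end{proof}

\begin{proposition}\label{p:double}
Let $w_1,w_2$ be rescaled energy solutions of masses $M_1>M_2$, and let $F_i(\tau,y)=\int_{-\infty}^yw_i$. Let $\varrho\in C_c^\infty(0,M_1-M_2)$ be non-negative. Then
\[
H(\tau)=\iint\varrho\big(F_1(x_1)-F_2(x_2)\big)\big(w_2(x_2)-w_1(x_1)\big)_+\dd x_1\dd x_2
\]
satisfies $H(\tau)\le e^{-\tau}H(0)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: entropy inequalities.} Each solution $w$ has compact support by Corollary~\ref{c:entry}, and its primitive satisfies $\partial_\tau F=wV$, that is, $D_\tau F=0$. By \eqref{e:near}, as $\nu\to0$,
\[
e_\nu(\tau):=\iint_{|z|<\nu}\frac{|\delta_zq|}{|z|^\alpha}\dd z\dd y\longrightarrow0\qquad\text{in }L^1_{\rm loc}.
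\]
Apply Lemma~\ref{l:chain} with $\phi=0$, with $\psi=\varphi(F)$ for a smooth $\varphi\ge0$, and with $S$ convex. Since $\delta_z\Pi\,\delta_zq\ge0$,
\[
(\cB-\cB_\nu)(\psi\Pi,q)\ge-C\|\Pi\|_\infty\|\varphi'\|_\infty e_\nu .
\]
Letting $S''$ concentrate at $k>0$ from above, we get
\begin{equation}\label{e:ent1}
\frac d{d\tau}\int\varphi(F)(w-k)_+\le k\int_{\{w>k\}}\varphi(F)(1-\cL_\nu q)+Ck\|\varphi'\|_\infty e_\nu .
\end{equation}
Concentrating from below gives the same inequality with $\{w\ge k\}$. The integral $\int\varphi(F)w=\int_0^M\varphi$ is constant. If $\varphi\in C_c^\infty(0,M)$, we also have
\[
\frac d{d\tau}\int\varphi(F)=\int V\partial_y\big(\varphi(F)\big)=-\int\varphi(F)+\cB(\varphi(F),q).
\]
For such $\varphi$, the identity $(k-w)_+=(w-k)_+-w+k$ yields
\begin{equation}\label{e:ent2}
\frac d{d\tau}\int\varphi(F)(k-w)_+\le-k\int_{\{w<k\}}\varphi(F)(1-\cL_\nu q)+Ck\|\varphi'\|_\infty e_\nu .
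\end{equation}
Both inequalities are trivial for $k=0$.

\textbf{Step 2: doubling of variables.} Use \eqref{e:ent2} for $w_1(\tau,x_1)$, with $k=w_2(\tau',x_2)$ and $\varphi=\varrho(\cdot-F_2(\tau',x_2))$. This $\varphi$ is supported in $(0,M_1)$ because $0\le F_2\le M_2$. Use \eqref{e:ent1} for $w_2(\tau',x_2)$, with $k=w_1(\tau,x_1)$ and $\varphi=\varrho(F_1(\tau,x_1)-\cdot)$. Test both with a non-negative function of $\tau+\tau'$ times a mollifier in $\tau-\tau'$, integrate in the remaining variables, add, and let the mollifier concentrate. Since $w_i\in C([0,\infty);L^1)$ and $\cL_\nu$ is bounded on $L^1$ and $L^\infty$, we obtain
\begin{gather*}
H'\le-H+J+C(e_{\nu,1}+e_{\nu,2}),\\
J=\iint\chi\,\varrho(F_1-F_2)\big(w_2(x_2)\,\cL_\nu q_1(x_1)-w_1(x_1)\,\cL_\nu q_2(x_2)\big)\dd x_1\dd x_2 .
\end{gather*}
Here $\chi\in[0,1]$ is a weak-$*$ limit of averages of indicator functions. It equals $1$ where $w_1(x_1)<w_2(x_2)$, and $0$ where $w_1(x_1)>w_2(x_2)$. It remains to prove that $J\le0$ at a fixed time, for we can then let $\nu\to0$. As $J$ is linear in $\chi$, we may assume that $\chi$ takes only the values $0$ and $1$.

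\textbf{Step 3: level curves.} Apply the coarea formula to the Lipschitz function $F_1(x_1)-F_2(x_2)$, whose gradient is $(w_1,-w_2)$. For a.e.\ $h\in(0,M_1-M_2)$, its level set $\Gamma_h$ is a monotone curve along which the gradient exists and is non-zero almost everywhere. The arc-length parametrization of $\Gamma_h$ satisfies
\[
(x_1',x_2')=(w_2,w_1)\big/\sqrt{w_1^2+w_2^2}.
\]
With $A_h=\{s:\chi(x_1(s),x_2(s))=1\}$, we get
\begin{equation}\label{e:coarea}
J=\int\varrho(h)\int_{A_h}\big(\cL_\nu q_1\,x_1'-\cL_\nu q_2\,x_2'\big)\dd s\dd h,\qquad
H=\int\varrho(h)\int_{\Gamma_h}(x_1'-x_2')_+\dd s\dd h .
\end{equation}
On $A_h$ we have $w_1\le w_2$. Hence $x_1'\ge x_2'$ and, because $m\ge2$,
\[
w_1^{m-1}w_2\le w_2^{m-1}w_1,\qquad\text{that is,}\qquad q_1x_1'\le q_2x_2' .
\]
Both inequalities are reversed off $A_h$. The curve begins and ends with half-lines on which $x_1$ is constant and $w_2=0<w_1$; they lie outside $A_h$. Replace them by half-lines of slope one, on which $x_1'=x_2'$ and $q_1\ge0=q_2$. The new curve satisfies the hypotheses of Lemma~\ref{l:static}, with the same set $A_h$. Therefore $J\le0$.
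\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
Let $Y_i(\tau,\cdot)$ be the generalized inverse of $F_i(\tau,\cdot)$. Up to a fixed dilation of the mass label, $Y_i=e^{-\tau}X_i$. For $R>1$, replace $w_1$ by its dilate \eqref{e:scale}. The dilate has mass $R^{1+2\gamma}M$, and its inverse is $Y_1^R(\tau,\xi)=R\,Y_1(\tau,R^{-1-2\gamma}\xi)$. Apply Proposition~\ref{p:double} with a probability density $\varrho$.

The curve $\Gamma_h$ passes through the points $(Y_1^R(\xi+h),Y_2(\xi))$, $0<\xi<M$. By \eqref{e:coarea}, for any finite family of disjoint intervals $[\xi_j,\xi_j']\subset(0,M)$,
\[
H(\tau)\ge\int\varrho(h)\sum_j\Big[Y_1^R(\tau,\cdot+h)-Y_2(\tau,\cdot)\Big]_{\xi_j}^{\xi_j'}\dd h .
\]
By the assumption on the data, $Y_i(0,\cdot)$ is absolutely continuous, with derivative in $L^1(0,M)$. So
\[
H(0)=\int\varrho(h)\int_0^M\big(\partial_\xi Y_1^R(0,\xi+h)-\partial_\xi Y_2(0,\xi)\big)_+\dd\xi\dd h .
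\]
As $R\downarrow1$, the support of $\varrho$ shrinks to $0$. By continuity of translations and dilations in $L^1$, $H(0)$ tends to $\operatorname{Var}^+(Y_1(0)-Y_2(0))$. Take the end points $\xi_j,\xi_j'$ at continuity points of $Y_1(\tau,\cdot)$, pass to the limit, and then take the supremum over the families. We obtain
\[
\operatorname{Var}^+\big(Y_1(\tau)-Y_2(\tau)\big)\le e^{-\tau}\operatorname{Var}^+\big(Y_1(0)-Y_2(0)\big),
\]
which is the stated inequality.

If the data coincide, we may exchange the two solutions, so $X_1(t)-X_2(t)$ is a constant $c(t)$. Thus $u_1(t)$ is a translate of $u_2(t)$. The derivative of the first moment is $-\int u\nabla^{\alpha-1}G(u)$, which is invariant under translations. Hence the first moments agree at all times and $c(t)=0$. Existence was recalled in Remark~\ref{r:exist}.
\end{proof}

\appendix
\section{Inequalities for the eigenvalues}

\begin{lemma}\label{l:order}
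The numbers $\lambda_{j,l}$ increase strictly with $l$, and the numbers $\lambda_{j,0}$ increase strictly with $j\ge1$. Only finitely many of them lie below any given bound.
\end{lemma}

\begin{proof}
Let $x=\frac N2+j+l$ and $B=2j+l+2j(x-1)/\gamma$. Then
\[
\frac{\lambda_{j,l+1}}{\lambda_{j,l}}=\frac{(x-1+a)(B+1+2j/\gamma)}{xB}.
\]
Since $b\ge1$, the numerator exceeds the denominator by
\[
x-(1-a)(1+2j+l)+bjx>\tfrac N2-1+j(x-1).
\]
The last expression is non-negative if $N\ge2$ or $j\ge1$, which covers all the cases that occur.

Next let $l=0$ and $j\ge1$, so that $x\ge3/2$. Since $\gamma\le2a$,
\[
\frac{\lambda_{j+1,0}}{\lambda_{j,0}}=\frac{j+a}j\cdot\frac{x-1+a}x\cdot\frac{x+\gamma}{x-1+\gamma}
\ge\frac{(1+\frac aj)(1+\frac{2a}x)}{1+\frac a{x-1+a}}>\frac{1+\frac{3a}x}{1+\frac a{x-1}}\ge1 .
\]
Finally, by Stirling's formula, $\lambda_{j,0}$ grows like $j^\alpha$, and for fixed $j$ the number $\lambda_{j,l}$ grows like $l^a$.
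\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AJS} N.~Abatangelo, S.~Jarohs and A.~Salda\~na, \emph{Fractional Laplacians on ellipsoids}, Math. Eng. 3 (2021); arXiv:2005.09514.
\bibitem{Ali} N.~Alibaud, \emph{Entropy formulation for fractal conservation laws}, J. Evol. Equ. 7 (2007), 145--175.
\bibitem{Ang} S.~Angenent, \emph{Large time asymptotics for the porous media equation}, in Nonlinear Diffusion Equations and Their Equilibrium States I, Springer, 1988, 21--34.
\bibitem{BIK} P.~Biler, C.~Imbert and G.~Karch, \emph{The nonlocal porous medium equation: Barenblatt profiles and other weak solutions}, Arch. Ration. Mech. Anal. 215 (2015), 497--529.
\bibitem{BKM} P.~Biler, G.~Karch and R.~Monneau, \emph{Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. 294 (2010), 145--168.
\bibitem{CSV} L.~Caffarelli, F.~Soria and J.~L.~V\'azquez, \emph{Regularity of solutions of the fractional porous medium flow}, J. Eur. Math. Soc. 15 (2013), 1701--1746.
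\bibitem{CV1} L.~Caffarelli and J.~L.~V\'azquez, \emph{Nonlinear porous medium flow with fractional potential pressure}, Arch. Ration. Mech. Anal. 202 (2011), 537--565.
\bibitem{CV2} L.~Caffarelli and J.~L.~V\'azquez, \emph{Asymptotic behaviour of a porous medium equation with fractional diffusion}, Discrete Contin. Dyn. Syst. 29 (2011), 1393--1404.
\bibitem{CV3} L.~Caffarelli and J.~L.~V\'azquez, \emph{Regularity of solutions of the fractional porous medium flow with exponent $1/2$}, St. Petersburg Math. J. 27 (2016), 437--460.
\bibitem{CGPS} J.~A.~Carrillo, R.~Guimar\~aes, D.~Padilla-Garza and R.~Shu, \emph{A variational approach to an anisotropic nonlocal porous medium equation with drift}, arXiv:2611.24677.
\bibitem{CHSV} J.~A.~Carrillo, Y.~Huang, M.~C.~Santos and J.~L.~V\'azquez, \emph{Exponential convergence towards stationary states for the 1D porous medium equation with fractional pressure}, J. Differential Equations 258 (2015), 736--763.
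\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.
\bibitem{DKK} B.~Dyda, A.~Kuznetsov and M.~Kwa\'snicki, \emph{Fractional Laplace operator and Meijer G-function}, Constr. Approx. 45 (2017), 427--448.
\bibitem{FS} R.~L.~Frank and R.~Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.
\bibitem{Get} R.~K.~Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. 101 (1961), 75--90.
\bibitem{GMS} M.~E.~Gurtin, R.~C.~MacCamy and E.~A.~Socolovsky, \emph{A coordinate transformation for the porous media equation that renders the free boundary stationary}, Quart. Appl. Math. 42 (1984), 345--357.
\bibitem{Imb} C.~Imbert, \emph{Finite speed of propagation for a non-local porous medium equation}, Colloq. Math. 143 (2016), 149--157.
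\bibitem{ITV} C.~Imbert, R.~Tarhini and F.~Vigneron, \emph{Regularity of solutions of a fractional porous medium equation}, Interfaces Free Bound. 22 (2020), 401--442; arXiv:1910.00328.
\bibitem{Kru} S.~N.~Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR Sb. 10 (1970), 217--243.
\bibitem{Seis1} C.~Seis, \emph{Long-time asymptotics for the porous medium equation: the spectrum of the linearized operator}, J. Differential Equations 256 (2014), 1191--1223.
\bibitem{Seis2} C.~Seis, \emph{Invariant manifolds for the porous medium equation}, arXiv:1505.06657.
\bibitem{STV} D.~Stan, F.~del Teso and J.~L.~V\'azquez, \emph{Porous medium equation with nonlocal pressure}, arXiv:1801.04244.
\bibitem{Vaz} J.~L.~V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.
\bibitem{ZXC} X.~Zhou, W.~Xiao and J.~Chen, \emph{Fractional porous medium and mean field equations in Besov spaces}, Electron. J. Differential Equations 2014, No.~199.
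\end{thebibliography}

\end{document}
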